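# One-dimensional Josephson arrays as a Farey hierarchy of XXZ chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a uniform chain of Josephson junctions with the Coulomb interaction $U(x)=E_C\lambda e^{-|x|/\lambda}$, keeping all island charges and the full range of $U$. We prove that, for concentrations of Cooper pairs between two Farey neighbors $p_1/q_1$ and $p_2/q_2$, the energy equals that of a spin-1/2 XXZ chain up to an explicit error. The error per spin is independent of the length of the array and exponentially small in $\min(q_1,q_2)/\lambda$. In the limit of small error this gives the entire insulating lobe at $p/q=(p_1+p_2)/(q_1+q_2)$ in closed form, with its tip at $E_J=U(q-1)-2U(q)+U(q+1)$. The result covers almost all fractions, and in a sufficiently dilute array all fractions other than $1/l$. The remaining lobes of large denominator reduce to the model of the $1/l$ lobes with a rescaled screening length. We also obtain the equation of state between the lobes and the Josephson current.

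PACS numbers: 05.30.Jp, 74.50.+r, 74.81.Fa, 75.10.Pq

&nbsp;

In an array of small Josephson junctions, Coulomb repulsion orders the Cooper pairs into a crystal and the Josephson coupling $E_J$ melts it. A gate voltage controls the concentration $\nu$ of the pairs. Odintsov [1] analyzed this competition in a dilute one-dimensional array with a long screening length $\lambda$. Keeping the repulsion of consecutive pairs only, he found insulating lobes at $\nu=1/l$, separated by superconducting regions with carriers of charge $2e/l$. He noted that more distant pairs produce further crystals, but did not treat them.

At $E_J=0$ the problem is solved: every rational $\nu$ has a plateau, and the plateaus form a devil's staircase [2,3]. Its melting has been studied, mainly for power-law repulsion, by third-order perturbation theory [4] and numerically [5]. Perturbation theory does not reach the tip of a lobe, and bosonization predicts a Kosterlitz–Thouless point there without fixing its position [4]. XXZ descriptions are known for an array with nearest-neighbor repulsion near $\nu=1/2$ [6], and for particles with an imposed exclusion distance [7]. Closest to the present work, Sela, Punk and Garst [8] described the liquid between two crystals in terms of their unit cells, which move as hard-core particles. We know of no earlier nonperturbative determination of the lobes at general $p/q$, and of no error bound for the unit-cell description.

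Here we derive the unit-cell description from the full Hamiltonian, with an error bound that survives the thermodynamic limit. The tool is a rearrangement inequality for the quantum ground state. We then show that the cells form an XXZ chain. The main result is the inequality (13), and the resulting phase boundaries are given by Eq. (17).

The Hamiltonian of a ring of $L$ islands is $H=H_C+H_J$, where

$$
H_C=\frac12\sum_{i=1}^{L}\sum_{j\in\mathbb Z}n_iU(i-j)n_j,\qquad
H_J=-E_J\sum_{i=1}^{L}\cos(\phi_{i+1}-\phi_i-a).
\tag{1}
$$

The charges $n_i=n_{i+L}$ are arbitrary integers with $\sum_{i=1}^Ln_i=N=\nu L$. The vector potential $a=2\pi\Phi/(L\Phi_0)$ is zero until we discuss the current. We denote the ground-state energy by $E(L,N)$.

We introduce integer heights by $n_i=h_i-h_{i-1}$, so that $h_{i+L}=h_i+N$. A Josephson hop changes one height by $\pm1$. It is convenient to regard $h$ and $h+1$ as different configurations. This amounts to allowing all values of the flux, and zero flux has the lowest energy because the hopping amplitudes are negative. Hence $E(L,N)$ is the infimum of

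$$
\mathcal Q[\psi]=\sum_hH_C(h)\,\psi(h)^2-E_J\sum_{\langle h,h'\rangle}\psi(h)\psi(h')
\tag{2}
$$

over normalized, finitely supported $\psi\ge0$. The second sum runs over unordered pairs related by one hop. For a class $\mathcal C$ of configurations, $E[\mathcal C]$ denotes the infimum over $\psi$ supported in $\mathcal C$.

We begin with zero Josephson coupling. For $r\ge1$ put

$$
J_r=\tfrac12[U(r-1)-2U(r)+U(r+1)]=J_0e^{-r/\lambda},\qquad J_0=E_C\lambda\,[\cosh(1/\lambda)-1].
\tag{3}
$$

For $\lambda\gg1$ this is the energy $U_0(r)$ of Ref. [1]. Summing the second differences gives $U(x)=2\sum_rJ_r(r-|x|)_+$, where $t_+=\max(t,0)$. Therefore

$$
H_C=\sum_{r\ge1}J_r\sum_{i=1}^L(h_{i+r}-h_i)^2 .
$$

We represent a configuration by the set $S=\{(i,y)\in\mathbb Z^2:y\le h_i\}$. It is invariant under translation by $P=(L,N)$, and points are counted modulo $P$. A hop adds or removes one point. For a vector $v=(r,k)$, let $D_v$ be the number of points $x\in S$ with $x+v\notin S$. Then

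$$
B_v\equiv D_v+D_{-v}=\sum_{i=1}^L|h_{i+r}-h_i-k|,\qquad D_{-v}-D_v=rN-kL .
\tag{4}
$$

An integer $t$ satisfies $t^2=\sum_k(|t-k|-|k|)$, with the sum over $k$ taken symmetrically. It follows that

$$
H_C=\sum_{r\ge1}J_r\sum_k\big(B_{(r,k)}-L|k|\big)=Lu_0(\nu)+V,\qquad
V=2\sum_{r\ge1}J_r\sum_k\min\big(D_{(r,k)},D_{-(r,k)}\big),
\tag{5}
$$

where $u_0(\nu)=\sum_rJ_r\sum_k(|r\nu-k|-|k|)$. The nonnegative quantity $V$ vanishes for $h_i=\lfloor\nu i\rfloor$, so $u_0$ is the classical energy per island. This is the known classical solution [2], in a form similar to the block-count identity of Ref. [3]. By Eq. (4), the choice made by each minimum in Eq. (5) does not depend on $S$.

Now fix two Farey neighbors, that is, fractions with $p_2q_1-p_1q_2=1$, and let $p_1/q_1<\nu<p_2/q_2$. We write $p=p_1+p_2$ and $q=q_1+q_2$. Every reduced noninteger fraction $p/q$ arises in this way from a unique pair, its parents. The smaller and the larger of $q_1,q_2$ are denoted by $q_<$ and $q_>$. The vectors $v_1=(q_1,p_1)$ and $v_2=(q_2,p_2)$ form a basis of $\mathbb Z^2$, and

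$$
P=M_1v_1+M_2v_2,\qquad M_1=p_2L-q_2N>0,\quad M_2=q_1N-p_1L>0 .
\tag{6}
$$

Put $M=M_1+M_2$. The sum $V$ contains the terms $2J_{q_1}D_{v_1}$ and $2J_{q_2}D_{-v_2}$. We call $S$ a *cell configuration* if both vanish, that is, if $S$ is closed under translation by $v_1$ and by $-v_2$.

To describe these configurations, give the point $\alpha v_1+\beta v_2$ the coordinates $(j,\beta)=(\alpha+\beta,\beta)$. Closure under $v_1-v_2$ shows that $S=\{\beta\le y_j\}$ for some integers $y_j$. The two closure conditions then read

$$
\tau_j\equiv y_j-y_{j-1}\in\{0,1\},\qquad y_{j+M}=y_j+M_2 .
$$

Conversely, every such $y$ defines a height function $h$, because $(0,-1)=q_2v_1-q_1v_2$. A cell configuration is thus a ring of $M_1$ unit cells of the first parent crystal ($\tau_j=0$) and $M_2$ unit cells of the second ($\tau_j=1$). A hop within this class changes one $y_j$ by $\pm1$, and so exchanges two adjacent unequal cells.

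We turn to finite Josephson coupling. A long array always contains violations of the two closure conditions, and their effect on the energy must be bounded per cell. We do this with a compression of the kind used in discrete isoperimetry [9].

Let $w$ be $v_1$ or $-v_2$, and let $J_w$ be $J_{q_1}$ or $J_{q_2}$, respectively. Divide $\mathbb Z^2$ into lines parallel to $w$. Since $w$ is not parallel to $P$, the points of one line are distinct modulo $P$. Read in the direction of $w$, the occupation numbers $c_j$ of a line start with infinitely many zeros and end with infinitely many ones. We call an adjacent pair $10$ an *inversion*, and a line without inversions *sorted*. The total number of inversions is $D_w$. Let $\bar S$ be obtained by replacing each line with the sorted line $\bar c_j$ for which $\sum_j(c_j-\bar c_j)=0$.

Sorting does not increase any $D_v$. Indeed, a line $c$ and its translate $c'$ by $v$ contribute to $D_v$ the amount

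$$
\sum_j(c_j-c'_j)_+\ \ge\ \Big(\sum_j(c_j-c_j')\Big)_+=\sum_j(\bar c_j-\bar c_j')_+ .
$$

Taking $v=(0,-1)$ shows that $\bar S$ is again a height configuration. Since $D_w(\bar S)=0$, Eq. (5) gives

$$
H_C(S)\ge H_C(\bar S)+2J_wD_w(S).
\tag{7}
$$

The quantum counterpart of Eq. (7) is the following statement. *Let $\mathcal C$ be a class that sorting maps into itself, and in which each configuration has at most $K$ neighbors. Let $\mathcal C_w$ be its subclass with $D_w=0$. If $E_J\le2J_w/3$, then*

$$
0\le E[\mathcal C_w]-E[\mathcal C]\le\frac{3KE_J^2}{8J_w}.
\tag{8}
$$

The first inequality is the variational principle. For the second, take $\psi\ge0$ on $\mathcal C$ and define a normalized function on $\mathcal C_w$ by $\bar\psi(T)^2=\sum_{\bar S=T}\psi(S)^2$. Put $\kappa=2J_w/3\ge E_J$. A hop changes one point on one line, and it changes $D_w$ by $0$ or $\pm1$. We distinguish three kinds of hops.

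(i) The line is sorted both before and after the hop. Such a hop $(S,S\cup\{x\})$ is mapped to the hop $(\bar S,\bar S\cup\{x\})$ with the same $x$. The hops lying over a given hop $(T,T')$ therefore have distinct initial and distinct final configurations. By the Cauchy–Schwarz inequality, their products $\psi\psi'$ sum to at most $\bar\psi(T)\bar\psi(T')$.

(ii) The hop changes $D_w$. We use $E_J\psi\psi'\le\kappa\psi^2+E_J^2\psi'^2/4\kappa$, where $\psi$ belongs to the configuration with the larger $D_w$.

(iii) The hop preserves $D_w$ and takes place on an unsorted line. We use $E_J\psi\psi'\le\kappa(\psi^2+\psi'^2)/2$.

For a given $S$, let $k_2$ be the number of hops that lower $D_w$, and $k_3$ the number of hops of kind (iii). A line with $m\ge1$ inversions has $2m+1\le3m$ bonds joining unequal occupations. The unsorted lines thus contain at most $3D_w$ such bonds, each with two ends. A lowering hop occurs at a point where two of these bonds end, and a hop of kind (iii) at a point where exactly one ends. Hence $2k_2+k_3\le6D_w$.

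The coefficient of $\psi(S)^2$ collected from (ii) and (iii) is then at most

$$
\kappa k_2+\frac{\kappa k_3}{2}+\frac{KE_J^2}{4\kappa}\le2J_wD_w(S)+\frac{3KE_J^2}{8J_w}.
$$

The first term on the right is compensated by Eq. (7). We obtain $\mathcal Q[\psi]\ge\mathcal Q[\bar\psi]-3KE_J^2/8J_w$, which proves Eq. (8).

We apply Eq. (8) twice. First we take all configurations, with $K=2L$, and sort along the vector belonging to $q_<$. Modulo $P$ there are $M_>$ lines in this direction, where $M_>$ is the number of cells of length $q_>$. A sorted line admits at most two hops that keep it sorted, so the resulting class has $K=2M_>$. Sorting along the other vector maps this class into itself, because no $D_v$ increases. The lowest energy $E_{\rm cell}$ in the class of cell configurations therefore obeys

$$
0\le E_{\rm cell}-E(L,N)\le\frac34E_J^2\left(\frac{L}{J_{q_<}}+\frac{M_>}{J_{q_>}}\right),
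\qquad E_J\le\tfrac23J_{q_>}.
\tag{9}
$$

It remains to evaluate $H_C$ on cell configurations. Write $(r,k)=\alpha v_1+\beta v_2$ with $r\ge1$, so that $rN-kL=\alpha M_2-\beta M_1$. Unless $\alpha,\beta\ge1$, the set $S$ is closed under translation by this vector or its negative. Then $B_{(r,k)}=|\alpha M_2-\beta M_1|$, which is a linear function of $M_1,M_2\ge0$.

For $\alpha,\beta\ge1$ we count the pairs contributing to $B_{(r,k)}$ in the new coordinates:

$$
B_{(r,k)}=\sum_{j=1}^M|\tau_{j+1}+\dots+\tau_{j+\alpha+\beta}-\beta|\equiv\beta M_1+\alpha M_2+R_{\alpha\beta}.
$$

Convexity of $|t-\beta|$ on $0\le t\le\alpha+\beta$ gives $R_{\alpha\beta}\le0$, and Eq. (4) gives $B_{(r,k)}\ge|\alpha M_2-\beta M_1|$. The linear parts of all terms in Eq. (5) are fixed by their values in the two parent crystals. Thus

$$
H_C=M_1\mathcal E_1+M_2\mathcal E_2+\sum_{\alpha,\beta\ge1}J_{\alpha q_1+\beta q_2}R_{\alpha\beta},
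\qquad -2\min(\beta M_1,\alpha M_2)\le R_{\alpha\beta}\le0,
\tag{10}
$$

where $\mathcal E_i=q_iu_0(p_i/q_i)$ is the classical energy of a parent cell.

In terms of the spins $s_j^z=\tau_j-\frac12$ we have $R_{11}=2\sum_j(s^z_js^z_{j+1}-\frac14)$. Together with the exchange of cells, this term gives

$$
H_{XXZ}=E_J\sum_{j=1}^M\Big[-s_j^xs_{j+1}^x-s_j^ys_{j+1}^y+\Delta\big(s_j^zs_{j+1}^z-\tfrac14\big)\Big],
\qquad\Delta=\frac{2J_q}{E_J}.
\tag{11}
$$

As for $h$, distinguishing $y$ from $y+1$ does not change the lowest energy. With $z_i=e^{-q_i/\lambda}$, the other terms of the sum in Eq. (10) are nonpositive and have total magnitude at most

$$
2MJ_q\Big[\sum_{\alpha,\beta\ge1}\min(\alpha,\beta)z_1^{\alpha-1}z_2^{\beta-1}-1\Big]
=2MJ_q\Big[\frac1{(1-z_1)(1-z_2)(1-z_1z_2)}-1\Big].
\tag{12}
$$

For $\varepsilon\equiv e^{-q_</\lambda}\le1/10$ this does not exceed $5\varepsilon MJ_q$. Combining Eqs. (9)–(12) with $L\le q_>M$, we arrive at the main result.

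*Let $\varepsilon\le1/10$ and $E_J\le2J_{q_>}/3$. For every $L$ and $N$ with $p_1/q_1<N/L<p_2/q_2$,*

$$
0\le M_1\mathcal E_1+M_2\mathcal E_2+E_{XXZ}(M,M_2)-E(L,N)\le M\eta .
\tag{13}
$$

*Here $E_{XXZ}(M,M_2)$ is the lowest energy of the chain (11) with $M_2$ up spins, and*

$$
\eta=5\varepsilon J_q+\frac34E_J^2\left(\frac1{J_{q_>}}+\frac{q_>}{J_{q_<}}\right)
\le\delta\left(5J_q+\frac{E_J^2}{J_q}\right),\qquad\delta=(1+q_<)\,e^{-q_</\lambda}.
\tag{14}
$$

The last step uses $J_q/J_{q_>}=\varepsilon$, $J_q/J_{q_<}=e^{-q_>/\lambda}$, and the decrease of $te^{-t/\lambda}$ for $t\ge\lambda$. The error is small compared with the exchange energies whenever $\delta\ll1$ and $E_J\ll J_q/\delta$. This range extends from the classical limit to far beyond the melting point of the $p/q$ crystal. The concentration need not be small.

We now pass to the infinite array. The energy per island $u(\nu)=\lim E/L$ exists and is convex, by the usual subadditivity argument. Indeed, the ground state of a ring is unique, hence translation invariant, and has bounded $\langle n_i^2\rangle$ because $H_C\ge J_1\sum n_i^2$. Joining two rings therefore costs an energy $O(1)$.

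Introduce $\sigma=(M_2-M_1)/M$ and $\theta=(q_2-q_1)/q$. Equation (6) gives

$$
\frac LM=\frac q2(1+\theta\sigma),\qquad \nu-\frac pq=\frac{M}{L}\,\frac{\sigma}{q}.
\tag{15}
$$

Each excess cell thus carries a charge $\pm2e/q$ relative to the $p/q$ crystal. The term $M_1\mathcal E_1+M_2\mathcal E_2$ contributes a constant $\mu_0=q_1\mathcal E_2-q_2\mathcal E_1$ to the chemical potential $\mu$.

Let $f(\sigma)$ be the ground-state energy per spin of the infinite chain (11). It is known from the Bethe ansatz [10]; see Ref. [11] for mathematical treatments. The function $f$ is even, convex, and differentiable for $0<|\sigma|<1$. Its slope $g=f'(+0)$ vanishes for $0\le\Delta\le1$. For $\Delta=\cosh\gamma>1$,

$$
g=\frac{E_J}2\sinh\gamma\sum_{n=-\infty}^{\infty}\frac{(-1)^n}{\cosh n\gamma},\qquad
f(0)=-E_J\sinh\gamma\left[\frac12+2\sum_{n\ge1}\frac1{1+e^{2n\gamma}}\right].
\tag{16}
$$

As $\delta\to0$ at fixed $\Delta$, the boundaries of the lobe at $\nu=p/q$ are

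$$
\mu_\pm=\mu_c\pm qg,\qquad\mu_c=\mu_0-(q_2-q_1)f(0).
\tag{17}
$$

To establish this and make its accuracy explicit, define $F(\sigma)=\lim(E-M_1\mathcal E_1-M_2\mathcal E_2)/M$. Equation (13) states that $f-\eta\le F\le f$. Put $\Omega(\nu)=u(\nu)-\mu\nu$ and $\zeta=(\mu-\mu_c)/q$. By Eq. (15),

$$
\frac LM\big[\Omega(\nu)-\Omega(p/q)\big]=F(\sigma)-(1+\theta\sigma)F(0)-\big[\zeta-\theta f(0)\big]\sigma .
$$

Since $0<1+\theta\sigma<2$, it follows that

$$
-\eta\le\frac LM\big[\Omega(\nu)-\Omega(p/q)\big]-\big[f(\sigma)-f(0)-\zeta\sigma\big]\le2\eta .
\tag{18}
$$

Suppose first that $|\zeta|<g-\eta$. Since $f(\sigma)-f(0)\ge g|\sigma|$, both ends of the Farey interval have a larger $\Omega$ than $p/q$. By convexity the equilibrium concentration lies inside the interval, and Eq. (18) pins it to

$$
|\sigma|\le\frac{\eta}{g-|\zeta|}.
\tag{19}
$$

Conversely, the upper bound in Eq. (18) shows that $p/q$ is not an equilibrium concentration if

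$$
|\zeta|>\min_{0<\sigma\le1}\frac{f(\sigma)-f(0)+2\eta}{\sigma}.
\tag{20}
$$

The right-hand side tends to $g$ as $\eta\to0$. Equations (19) and (20) establish Eq. (17) from both sides.

The limiting lobe closes at $\Delta=1$, where $f(0)=-E_J\ln2$. Its tip is therefore located at

$$
E_J^{(cr)}=2J_q,\qquad \mu^{(cr)}=\mu_0+2(q_2-q_1)J_q\ln2 .
\tag{21}
$$

For $\lambda\gg1$ this gives $E_J^{(cr)}\simeq(E_C/\lambda)e^{-q/\lambda}$, independently of the numerator $p$. Near the tip the width has the Kosterlitz–Thouless form $\mu_+-\mu_-\simeq4\pi qE_J\exp(-\pi^2/2\gamma)$, with no adjustable constants. At small coupling,

$$
g=J_q-E_J+\frac{E_J^2}{8J_q}+\frac{E_J^3}{16J_q^2}+\dots
$$

Through second order this has the same form as the expansion for the $1/l$ lobes, Eq. (7) of Ref. [1]. The third-order coefficient there is $1/32$, so the two families have different shapes.

Let us see how much of the phase diagram is covered. If $1/(l+1)<p/q<1/l$, both parents lie in the closed interval $[1/(l+1),1/l]$, so $q_<\ge l$. For $le^{-l/\lambda}\ll1$, Eq. (17) thus describes *all* the lobes between two consecutive lobes of Ref. [1], with an error uniform in $p$ and $q$. At arbitrary concentration, $pq_1\equiv1\pmod q$. For each $q$, at most $2k$ fractions in $(0,1)$ therefore have $q_<\le k$, and $\delta\to0$ for almost all fractions as $q\to\infty$.

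One can also fix a small $E_J$ and vary $\nu$. Let $Q\simeq\lambda\ln(E_C/E_J)$ be the largest integer with $J_Q\ge Q^2E_J$. Consecutive fractions with denominators at most $Q$ are Farey neighbors with $q_>\le Q<q$. If $q_<\ge3\lambda\ln Q$, the first expression in Eq. (14) gives $\eta=O(E_J/Q)$. The intervals with $q_<=k$ number at most $2k$ per unit of $\nu$, and each is shorter than $2/(kQ)$. As $E_J\to0$, Eq. (13) therefore determines the energy per cell to within $O(E_J/Q)$, except on a fraction $12\lambda\ln Q/Q$ of all concentrations.

The remaining lobes of large denominator have a short parent. By the symmetry $\nu\to-\nu$ we may take it to be $p_1/q_1$. We return to Eq. (10) and keep all terms with $\beta=1$. Let $k_1,\dots,k_{M_2}$ be the numbers of cells of the first kind between consecutive cells of the second kind. Counting the windows of $\alpha+1$ cells that contain no $\tau_j=1$ gives $R_{\alpha1}=-2\sum_b\min(k_b,\alpha)$. Hence

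$$
\sum_{\alpha\ge1}J_{\alpha q_1+q_2}R_{\alpha1}=\frac{2J_{q_2}z_1}{(1-z_1)^2}\sum_{b=1}^{M_2}\big(e^{-k_bq_1/\lambda}-1\big).
\tag{22}
$$

The cells of the second kind are then hard-core bosons with an exponential repulsion between consecutive particles. This is the model (1) of Ref. [1] with $\lambda$ replaced by $\lambda/q_1$. By Eq. (10), the omitted terms are at most $2M_2J_0z_1z_2^2/[(1-z_1)^2(1-z_2)]$ in magnitude.

To apply this to a lobe $p_*/q_*$ with parent $p_1/q_1$, choose $v_2=(q_*,p_*)-\lfloor q_*/3q_1\rfloor v_1$. Let $q_*\to\infty$ at fixed $q_1$, $\lambda$ and $E_J/J_{q_*}$, with $L/M_2=O(q_*)$. Both the omitted terms and the error (9) are then $O(M_2J_{q_*}e^{-q_*/3\lambda})$. The case $q_1=1$ justifies the truncations made in Ref. [1]. Thus, after rescaling, the energy near any lobe of large denominator is controlled by $E_J/J_q$ and a single further parameter, $q_</\lambda$.

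We now consider the compressible regions. The function $F$ is convex, because $Lu(N/L)$ is convex in $(M_1,M_2)$. Derivatives of convex functions converge wherever the limit is differentiable. If $\eta/E_J\to0$ and $\Delta$ has a finite limit, differentiation of the energy with the help of Eq. (15) gives

$$
\mu=\mu_0+q\big[(1+\theta\sigma)f'(\sigma)-\theta f(\sigma)+o(E_J)\big],\qquad0<|\sigma|<1 .
\tag{23}
$$

For $\Delta\to0$ one has $f=-(E_J/\pi)\cos(\pi\sigma/2)$. With the parents $1/l$ and $1/(l-1)$, Eq. (23) then reproduces Eq. (10) of Ref. [1]. For $\Delta>1$ the lobe at $2/(2l-1)$ opens inside this superconducting region.

Finally, we calculate the Josephson current through a ring. The flux dependence of the energy is not extensive, so Eq. (13) does not control it. Instead we fix $M_1$, $M_2$ and $\Delta$, and let $q^2\varepsilon\to0$; an example is $l\to\infty$ at fixed $p\ge2$.

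Configurations other than cell configurations have $V\ge2J_q/\varepsilon$, while $\|H_J\|\le MqE_J$. Ordinary degenerate perturbation theory eliminates them with an error $O(M^2q^2\varepsilon E_J^2/J_q)$, uniformly for complex $a$ near zero. The ground state at $a=0$ is nondegenerate and has zero momentum. In both the array and the spin chain, zero-momentum states are the functions of $S$ invariant under all translations of $\mathbb Z^2$, and each added point carries the phase $e^{ia}$. The curvature of the energy at $a=0$ therefore converges to that of the chain (11) with a phase $a$ on every bond.

The linear response is

$$
|I_J|=\frac{4\pi e}{\hbar L}\,\frac ML\,\rho_s\,\frac{|\Phi|}{\Phi_0},\qquad
\rho_s=\frac1M\frac{\partial^2E_{XXZ}}{\partial a^2}\bigg|_{a=0}.
\tag{24}
$$

The stiffness $\rho_s$ is known for $M\to\infty$ [12]. At $\nu=p/q$ it vanishes for $\Delta>1$, and for $\Delta=\cos\chi<1$ it equals $\pi E_J\sin\chi/[4\chi(\pi-\chi)]$. With the limits taken in this order,

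$$
|I_J|=\frac{2\pi^2eE_J}{\hbar qL}\,\frac{\sin\chi}{\chi(\pi-\chi)}\,\frac{|\Phi|}{\Phi_0}.
\tag{25}
$$

For $\Delta\to0$ and $q=2l-1$ this agrees with Eq. (11) of Ref. [1]. At the tip, the current drops to zero from the value $(2\pi eE_J/\hbar qL)|\Phi|/\Phi_0$.

Two questions remain open. First, the inequalities (13), (19) and (20) hold at finite $\delta$, but the sharp phase boundaries are established only in the limit $\delta\to0$. At finite $\delta$ we have not excluded a residual variation of $\sigma$ within the bound (19), or plateaus of vanishing relative width outside the lobe. Strict incompressibility is expected from the stability of the gapped XXZ phase, but we have not proved it. Second, the argument relies on translation invariance, and the effect of random offset charges on the hierarchy requires a separate study.

&nbsp;

[1] A. A. Odintsov, *One-dimensional Josephson arrays as superlattices for single Cooper pairs*, arXiv:cond-mat/9510059.

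[2] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978); P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[3] T. Shi and J. Xue, arXiv:2611.02429.

[4] F. J. Burnell, M. M. Parish, N. R. Cooper, and S. L. Sondhi, Phys. Rev. B **80**, 174519 (2009), arXiv:0901.4366.

[5] P. Hauke *et al.*, New J. Phys. **12**, 113037 (2010), arXiv:1008.2945.

[6] L. I. Glazman and A. I. Larkin, Phys. Rev. Lett. **79**, 3736 (1997).

[7] G. Gómez-Santos, Phys. Rev. Lett. **70**, 3780 (1993); F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042.

[8] E. Sela, M. Punk, and M. Garst, Phys. Rev. B **84**, 085434 (2011), arXiv:1104.2603.

[9] B. Bollobás and I. Leader, J. Combin. Theory Ser. A **56**, 47 (1991).

[10] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966); **150**, 327 (1966); **151**, 258 (1966); J. des Cloizeaux and M. Gaudin, J. Math. Phys. **7**, 1384 (1966).

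[11] K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018); H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu, and T. Tikhonovskaia, Commun. Math. Phys. **395**, 1383 (2022).

[12] B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **65**, 243 (1990).
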